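\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\VC}{\textnormal{VC}}
\newcommand{\dev}{\textnormal{dev}}
\DeclareMathOperator{\oct}{oct}
\DeclareMathOperator{\quadr}{box}
\DeclareMathOperator*{\E}{\mathbb{E}}

\begin{document}
\title[Growth of the pairs partition]{Growth of the pairs partition: a short proof of Terry's trichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a hereditary property $\calH$ of $3$-uniform hypergraphs, let $L_{\calH}(\e_1,\e_2)$ be the number of classes of pairs needed in a strong regular decomposition of a large member of $\calH$. Terry proved that $L_{\calH}$ is constant, polynomial, or at least exponential in $\e_1^{-1}$. We give a short proof which uses neither the hypergraph regularity lemma nor the hypergraph counting lemma. We color each pair by its neighborhood in a random sample of vertices, and we bound $L_{\calH}$ in terms of a shatter function of $\calH$. The three growth rates then come from the Sauer--Shelah lemma.
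\end{abstract}

\maketitle

\section{Introduction}

The strong regularity lemma for $3$-uniform hypergraphs, or \emph{$3$-graphs}, is due to Frankl and R\"odl \cite{FR} and, in the form considered here, to Gowers \cite{Gowers}. It splits the vertex set into parts $V_1,\ldots,V_t$, and each product $V_i\times V_j$ into $\ell$ classes. Most classes are quasirandom with error $\e_2(\ell)$, and the hypergraph is quasirandom with error $\e_1$ on the triangles spanned by most triples of classes. We call this an \emph{$(\e_1,\e_2(\ell))$-regular $(t,\ell)$-decomposition}; see Section \ref{sec:reg}. Terry \cite{T3,T4} asked how large $t$ and $\ell$ have to be within a given hereditary property. For $\ell$, the question concerns the following function.

\begin{definition}
Let $\calH$ be a hereditary property of $3$-graphs, let $\e_1>0$, and let $\e_2:\mathbb{N}\to(0,1]$. Then $L_{\calH}(\e_1,\e_2)$ is the least $L\geq 1$ for which there is a $T$ such that every sufficiently large $H\in\calH$ has an $(\e_1,\e_2(\ell))$-regular $(t,\ell)$-decomposition with $t\leq T$ and $\ell\leq L$.
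\end{definition}

Our purpose is to give a simpler proof of the main theorem of \cite{T4}.

\begin{theorem}[Terry {\cite[Theorem 1.9]{T4}}]\label{thm:main}
Let $\calH$ be a hereditary property of $3$-graphs, and let $p(x,y)=(xy/2)^{16}$. There are constants $C,C'>0$ such that one of the following holds for all sufficiently small $\e_1>0$ and all $\e_2:\mathbb{N}\to(0,1]$ with $\e_2(x)\leq p(\e_1,x^{-1})$.
\begin{enumerate}
\item (At least exponential) $L_{\calH}(\e_1,\e_2)\geq 2^{\e_1^{-C}}$.
\item (Polynomial) $\e_1^{-C}\leq L_{\calH}(\e_1,\e_2)\leq \e_1^{-C'}$.
\item (Constant) $L_{\calH}(\e_1,\e_2)=C$.
\end{enumerate}
\end{theorem}

In \cite{T4} the polynomial $p$ may depend on $\calH$, and the restriction to small $\e_1$ is made explicit in the proof rather than in the statement.

We derive all three cases from one comparison. Roughly speaking, a family $\calF\subseteq\{0,1\}^m$ is \emph{free} if, within $\calH$, one can assign vectors of $\calF$ arbitrarily to the pairs of a complete bipartite graph as their neighborhoods, with each coordinate represented by many vertices. Let $\pi_{\calH}(m)$ be the largest size of a free family with at most $m$ coordinates (Definition \ref{def:free}).

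\begin{theorem}\label{thm:sandwich}
Let $\calH$ be a hereditary property of $3$-graphs.
\begin{enumerate}
\item If $\pi_{\calH}(m)<2^m$ for some $m$, then there is $C\geq1$ such that for all $0<\e_1\leq 1/2$ and every $\e_2:\mathbb{N}\to(0,1]$,
\[ L_{\calH}(\e_1,\e_2)\leq \pi_{\calH}(\lfloor \e_1^{-C}\rfloor). \]
\item If $m\geq 1$, $0<\e_1<1$ and $\e_2(x)\leq (\e_1/(2x))^{16}$ for all $x$, then
\[ L_{\calH}(\e_1,\e_2)\geq (1-600m^4\e_1^{1/8})\,\pi_{\calH}(m). \]
\end{enumerate}
\end{theorem}

The proof in \cite{T4} extends the proof of the polynomial upper bound in \cite{T22}. It starts from a decomposition given by the hypergraph regularity lemma, makes it equitable, and merges its classes using the hypergraph counting lemma, a packing lemma and a symmetry lemma. The constant and polynomial upper bounds are proved separately. The lower bounds use a slicing lemma, a theorem of Nagle, R\"odl and Schacht \cite{NRS}, and a Ramsey-type theorem for bipartite graphs.

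Here the classes are written down directly. We color each pair by its neighborhood in a sample of $\e_1^{-O(1)}$ random vertices. These colors nearly determine the hypergraph, but there can be exponentially many of them. The main point is that \emph{after Szemer\'edi's graph regularity lemma is applied to this coloring, the popular colors on each large regular pair form a free family}. So there are few popular colors, and no clustering is needed. For the lower bound, we show that a regular decomposition with too few classes would predict a random coloring too well. The only results quoted without proof are the Sauer--Shelah lemma and standard inequalities.

Several ingredients have earlier sources. Free families are a set-system version of Terry's class $\mathcal{B}_{\calH}$, and the hypergraphs in our lower bound are her blowups of quasirandom colorings \cite{T4}. Regularizing by a random sample, whose size is chosen by pigeonholing an energy, is the method of Ishigami \cite{Ishigami}. Proposition \ref{prop:sample} is a quantitative form of the homogeneity theorems of Chernikov and Towsner \cite{CT} and Terry and Wolf \cite{TW}. Its proof rests on the familiar fact that intermediate densities produce every induced pattern, as used for example in \cite{LS,TW,GSW}. Lemmas \ref{lem:hom} and \ref{lem:disc} are versions of facts from \cite{T22} and \cite{NRS}, respectively, and we prove both. Unlike \cite{T4,GSW}, we make no attempt to economize on the number of vertex parts.

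\subsection{Outline}
Section \ref{sec:reg} contains the definitions and the basic estimates on regularity. Section \ref{sec:hom} shows that a small random sample nearly determines a $3$-graph which omits a pattern. Section \ref{sec:tools} introduces free families. The two parts of Theorem \ref{thm:sandwich} are proved in Sections \ref{sec:ub} and \ref{sec:lb}, and Theorem \ref{thm:main} is deduced in Section \ref{sec:end}.

\subsection{Notation}
We write $[n]=\{1,\ldots,n\}$ and identify sets with their indicator functions. The symbol $\E$ denotes an average over independent, uniformly distributed variables, and $\|\phi\|_2^2=\E\phi^2$. The \emph{measure} of a subset of $V^r$ is its size divided by $|V|^r$. Whenever $H$ is a $3$-graph, $V$ is its vertex set and $f:V^3\to\{0,1\}$ is the symmetric function with $f(x,y,z)=1$ exactly when $\{x,y,z\}$ is an edge. A \emph{hereditary property} is a class of finite $3$-graphs closed under isomorphism and induced sub-$3$-graphs.

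\section{Regularity}\label{sec:reg}

\subsection{Bigraphs}
For $\phi:X\times Y\to\mathbb{R}$, put
\[ \quadr(\phi)=\E_{x,x',y,y'}\phi(x,y)\phi(x,y')\phi(x',y)\phi(x',y'). \]
Applying Cauchy--Schwarz in $x$ and then in $(y,y')$ gives
\begin{equation}\label{eq:box}
\big|\E\phi(x,y)u(x)v(y)\big|\leq \quadr(\phi)^{1/4}\|u\|_2\|v\|_2 .
\end{equation}

\begin{definition}
Let $P\subseteq X\times Y$ have density $p=|P|/(|X||Y|)$. It has $\dev_2(\eta)$ if $\quadr(P-p)\leq\eta$, and it has $\dev_2(\eta,d)$ if also $|p-d|\leq\eta$. It is \emph{$\gamma$-uniform} if $|\E(P(x,y)-p)u(x)v(y)|\leq\gamma$ for all $u,v$ with values in $[-1,1]$.
\end{definition}

By \eqref{eq:box}, a set with $\dev_2(\eta)$ is $\eta^{1/4}$-uniform. A $\gamma$-uniform set has $\dev_2(\gamma)$, as one sees by fixing $x'$ and $y'$. A disjoint union of $r$ sets which are $\gamma$-uniform is $r\gamma$-uniform. We use the counting and regularity lemmas for graphs in the following forms, and recall their proofs.

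\begin{lemma}[Counting lemma]\label{lem:count}
Let $J$ be a graph on $[r]$ with $e$ edges. For each edge $ij$ with $i<j$, let $P_{ij}\subseteq X_i\times X_j$ be $\gamma$-uniform of density $p_{ij}$. Suppose $w:X_1\times\cdots\times X_r\to[-1,1]$ depends only on the variables in an independent set of $J$. Then
\[ \Big|\E\Big[w\prod_{ij\in J}P_{ij}(x_i,x_j)\Big]-\E[w]\prod_{ij\in J}p_{ij}\Big|\leq e\gamma. \]
\end{lemma}

\begin{proof}
Replace the factors $P_{ij}$ by $p_{ij}$ one at a time. No other factor depends on both $x_i$ and $x_j$. Fixing the remaining variables, we see that each replacement changes the average by at most $\gamma$.
\end{proof}

\begin{lemma}[Szemer\'edi \cite{Sz}]\label{lem:sz}
For all $\gamma>0$ and $r\geq1$ there is $T$ with the following property. Given a coloring of $V^2$, any partition of $V$ into at most $r$ parts has a refinement $V_1,\ldots,V_t$ with $t\leq T$ such that the products $V_i\times V_j$ on which some color fails to be $\gamma$-uniform have total measure at most $\gamma$.
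\end{lemma}

\begin{proof}
Define the energy of a partition as the sum, over all products and colors, of the measure of the product times the squared density of the color on it. The energy lies in $[0,1]$. Suppose the conclusion fails for the current partition. For each offending product choose a color and witnesses $u,v$, which by bilinearity may be taken $\{-1,1\}$-valued. Split the parts according to the values of all these witnesses. This gives at most $t4^t$ parts, and by Cauchy--Schwarz it raises the energy by at least $\gamma\cdot\gamma^2$. So the process stops within $\gamma^{-3}$ steps.
\end{proof}

\subsection{Regular decompositions}
The definitions below are those of \cite[Section 2]{T4}, with sums written as averages.

A \emph{$(t,\ell)$-decomposition} $\calP$ of $V$ consists of a partition $V=V_1\cup\cdots\cup V_t$ and, for each $(i,j)\in[t]^2$, a partition of $V_i\times V_j$ into $\ell$ \emph{classes}, some of which may be empty. A \emph{triad} $G=(X,Y,Z;P,Q,R)$ of $\calP$ consists of three parts $X,Y,Z$, not necessarily distinct, and three classes $P\subseteq X\times Y$, $Q\subseteq X\times Z$, $R\subseteq Y\times Z$, its \emph{sides}. It \emph{covers} the set
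\[ K_3(G)=\{(x,y,z):(x,y)\in P,\ (x,z)\in Q,\ (y,z)\in R\}. \]
We consider only triads with $K_3(G)\neq\emptyset$. These sets partition $V^3$.

Given a $3$-graph $H$ on $V$, let $d_G$ be the average of $f$ on $K_3(G)$. Let $g_{\calP}:V^3\to[0,1]$ be the function equal to $d_G$ on each $K_3(G)$. Define $h_G:X\times Y\times Z\to[-1,1]$ to be $f-d_G$ on $K_3(G)$ and $0$ elsewhere, and put
\[ \oct(G)=\E\prod_{a,b,c\in\{0,1\}}h_G(x_a,y_b,z_c). \]

\begin{definition}
The triad $G$ has $\dev_{2,3}(\e,\eta)$ if there are $d_1,d_2,d_3>0$ such that its sides have $\dev_2(\eta,d_1)$, $\dev_2(\eta,d_2)$, $\dev_2(\eta,d_3)$ and $\oct(G)\leq\e(d_1d_2d_3)^4$.

The decomposition $\calP$ is \emph{$(\e,\eta)$-regular} for $H$ if the classes with $\dev_2(\eta)$ cover measure at least $1-\e$ in $V^2$, and the triads with $\dev_{2,3}(\e,\eta)$ cover measure at least $1-\e$ in $V^3$.
\end{definition}

In \cite{T4} this is called a $\dev_{2,3}(\e,\eta)$-regular $(t,\ell,\e,\eta)$-decomposition.

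\subsection{Two estimates for a triad}
In the next two lemmas, $p_1,p_2,p_3$ are the densities of $P,Q,R$, and
\[ D=p_1p_2p_3,\qquad \kappa=\frac{|K_3(G)|}{|X||Y||Z|},\qquad h=h_G. \]
If the sides are $\gamma$-uniform, then $|\kappa-D|\leq3\gamma$ by Lemma \ref{lem:count}. The first estimate says that a triad with density near $0$ or $1$ is regular.

\begin{lemma}\label{lem:hom}
If the sides of $G$ are $\gamma$-uniform, then $\oct(G)\leq 2d_G(1-d_G)D^4+12\gamma$.
\end{lemma}

\begin{proof}
The octahedron on the vertices $x_a,y_b,z_c$ has nine edges outside the triangle $x_0y_0z_0$, three of each kind. The product defining $\oct(G)$ is at most $|h(x_0,y_0,z_0)|$ times the indicator that these nine pairs lie in the appropriate sides. So Lemma \ref{lem:count} gives $\oct(G)\leq D^3\E|h|+9\gamma$. Finally,
\[ \E|h|=2d_G(1-d_G)\kappa\leq 2d_G(1-d_G)D+3\gamma. \qedhere \]
\end{proof}

The second estimate says that a regular triad has small discrepancy.

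\begin{lemma}\label{lem:disc}
Suppose $G$ has $\dev_{2,3}(\e,\eta)$, where $p_1,p_2,p_3\geq\beta$ and $\eta\leq(\beta/2)^{16}$. Then for all $u:X\times Y\to[-1,1]$ and $w:Z\to[-1,1]$,
\[ \big|\E h(x,y,z)u(x,y)w(z)\big|\leq 7\e^{1/8}\kappa. \]
\end{lemma}

\begin{proof}
The sides are $\gamma$-uniform with $\gamma=\beta^4/16$, so $\kappa\geq D/2$. Since $d_i\leq p_i+\eta\leq2p_i$, we have $\oct(G)\leq2^{12}\e D^4$.

Let $I$ be the average to be bounded, and put $\phi_{zz'}(x,y)=h(x,y,z)h(x,y,z')$. As $h$ vanishes unless $(x,y)\in P$, Cauchy--Schwarz gives
\[ I^2\leq p_1\E_{x,y}\Big(\E_z h(x,y,z)w(z)\Big)^2\leq p_1\E_{z,z'}\Big|\E_{x,y}\phi_{zz'}(x,y)\Big|. \]
The function $\phi_{zz'}$ is supported on the product set
\[ \{x:(x,z),(x,z')\in Q\}\times\{y:(y,z),(y,z')\in R\}. \]
Let $\lambda_{zz'}$ be the density of this set in $X\times Y$. Then $|\E\phi_{zz'}|\leq\quadr(\phi_{zz'})^{1/4}\lambda_{zz'}^{1/2}$ by \eqref{eq:box}. The average of $\quadr(\phi_{zz'})$ over $z,z'$ is $\oct(G)$. By Lemma \ref{lem:count} for a $4$-cycle, the average of $\lambda_{zz'}$ is at most $p_2^2p_3^2+4\gamma\leq2p_2^2p_3^2$. H\"older's inequality now yields
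\[ I^2\leq p_1\oct(G)^{1/4}(2p_2^2p_3^2)^{1/2}\leq12\e^{1/4}D^2\leq48\e^{1/4}\kappa^2. \qedhere \]
\end{proof}

\section{Homogeneity and $\VC_2$-dimension}\label{sec:hom}

A \emph{pattern of size $k$} is a function $F:[k]^3\to\{0,1\}$. A $3$-graph \emph{omits} $F$ if it has no $3k$ distinct vertices $x_a,y_b,z_c$ with $f(x_a,y_b,z_c)=F(a,b,c)$ for all $a,b,c\in[k]$. Omitting a pattern is the form in which we use bounded $\VC_2$-dimension (see Lemmas \ref{lem:shatter} and \ref{lem:vc}).

\begin{definition}
Given a sample $s=(s_1,\ldots,s_m)\in V^m$, color the pairs and the vertices of $H$ by
\[ \tau_s(x,y)=\big(f(x,y,s_r)\big)_{r\in[m]},\qquad \sigma_s(x)=\big(f(x,s_r,s_{r'})\big)_{r,r'\in[m]}. \]
The \emph{$s$-type} of $(x,y,z)$ is the list of the colors of its three pairs and its three vertices. Let $g_s(x,y,z)$ be the average of $f$ over all triples with the same $s$-type as $(x,y,z)$.
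\end{definition}

Thus the $s$-type of $(x,y,z)$ records $f$ on all triples which are formed from $x,y,z$ and entries of $s$, and which use at least one entry of $s$. Since $g_s$ is a conditional expectation of a $\{0,1\}$-valued function, $\|f-g_s\|_2^2=\E g_s(1-g_s)$.

\begin{proposition}\label{prop:sample}
Let $k\geq2$ and $0<\delta<1$. Suppose $H$ omits a pattern of size $k$, and $|V|$ is sufficiently large in terms of $k$ and $\delta$. Then for some $1\leq m\leq15k^7\delta^{-2k^3}$,
\[ \E_{s\in V^m}\|f-g_s\|_2^2\leq\delta. \]
\end{proposition}

\begin{proof}
Put $j=3k-3$, $q=\lceil4k^6\delta^{-2k^3}\rceil$ and $e_m=\E_{s\in V^m}\|g_s\|_2^2\in[0,1]$. By pigeonhole, some $m\in\{j,2j,\ldots,qj\}$ has $e_{m+j}-e_m\leq1/q$. Write $ss'$ for the concatenation of $s\in V^m$ and $s'\in V^j$. The $ss'$-types refine the $s$-types, so by Pythagoras' theorem
\begin{equation}\label{eq:energy}
\E_{s,s'}\|g_{ss'}-g_s\|_2^2=e_{m+j}-e_m\leq1/q.
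\end{equation}

Let $F$ be the omitted pattern. For $\phi:V^3\to[0,1]$, write $\phi^{[1]}=\phi$ and $\phi^{[0]}=1-\phi$, and put
\[ \Lambda(\phi)=\E\prod_{a,b,c\in[k]}\phi^{[F(a,b,c)]}(x_a,y_b,z_c). \]
Only tuples with a repeated vertex contribute to $\Lambda(f)$, so $\Lambda(f)\leq9k^2/|V|$. On the other hand, let $\psi=g_s(1-g_s)$. Applying Jensen's inequality to the $z$'s, the $y$'s and the $x$'s in turn gives
\begin{equation}\label{eq:jensen}
\Lambda(g_s)\geq\E\prod_{a,b,c\in[k]}\psi(x_a,y_b,z_c)\geq(\E\psi)^{k^3}=\big(\|f-g_s\|_2^2\big)^{k^3}.
\end{equation}

To compare $\Lambda(f)$ with $\Lambda(g_s)$, replace $f$ by $g_s$ in one factor at a time. The step for $(a,b,c)$ changes the average by $\pm\E[(f-g_s)(x_a,y_b,z_c)\,\Phi]$, where $\Phi\in[0,1]$ is the product of the other factors. Fix the $j$ vertices other than $x_a,y_b,z_c$, and list them as $s'$. Each factor of $\Phi$ is evaluated at a triple containing an entry of $s'$. Both the value of $f$ on such a triple and its $s$-type are determined by the $ss'$-type of $(x_a,y_b,z_c)$. Hence so is $\Phi$, and averaging over $x_a,y_b,z_c$ gives
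\[ \big|\E(f-g_s)\Phi\big|=\big|\E(g_{ss'}-g_s)\Phi\big|\leq\|g_{ss'}-g_s\|_2. \]
By \eqref{eq:energy}, the average of the right side over $s$ and $s'$ is at most $q^{-1/2}$. Summing over the $k^3$ steps, and using \eqref{eq:jensen} and convexity, we obtain for large $|V|$
\[ \Big(\E_s\|f-g_s\|_2^2\Big)^{k^3}\leq\E_s\Lambda(g_s)\leq\frac{9k^2}{|V|}+k^3q^{-1/2}\leq\delta^{k^3}. \qedhere \]
\end{proof}

\section{Tools}\label{sec:tools}

From now on, fix a hereditary property $\calH$.

\subsection{Blowups and free families}

\begin{definition}\label{def:free}
Let $\Gamma:[n]^2\to\{0,1\}^m$. A \emph{$\Gamma$-blowup} is a $3$-graph whose vertex set is the disjoint union of $n$-element sets $A=\{a_1,\ldots,a_n\}$, $B=\{b_1,\ldots,b_n\}$ and $C_1,\ldots,C_m$, such that
\[ f(a_i,b_j,c)=\Gamma(i,j)_r\quad\text{for all }i,j\in[n],\ r\in[m],\ c\in C_r. \]
Other triples are unconstrained. A non-empty family $\calF\subseteq\{0,1\}^m$ is \emph{free} if $\calH$ contains a $\Gamma$-blowup for every $n$ and every $\Gamma:[n]^2\to\calF$.

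Let $\pi(m)=\pi_{\calH}(m)$ be the largest size of a free family $\calF\subseteq\{0,1\}^{m'}$ with $1\leq m'\leq m$. If there is no such family, put $\pi(m)=1$.
\end{definition}

The function $\pi$ is non-decreasing, and $\pi(m)=2^m$ exactly when $\{0,1\}^m$ is free. Non-empty subfamilies of a free family are free. So are its projections to non-empty sets of coordinates: lift $\Gamma$ to the original family, take a blowup, and delete the unwanted sets $C_r$.

The Sauer--Shelah lemma \cite{Sauer,Shelah} states that a family in $\{0,1\}^m$ with more than $\sum_{i<d}\binom mi$ members projects onto $\{0,1\}^d$ on some set of $d$ coordinates. It gives the first part of the next lemma. The second part is Bondy's argument \cite{Bondy}.

\begin{lemma}\label{lem:shatter}
\leavevmode
\begin{enumerate}
\item If $\pi(d)<2^d$, then $\pi(m)\leq(m+1)^d$ for all $m$, and some pattern of size at least $2$ is omitted by every member of $\calH$.
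\item If $\pi$ is unbounded, then $\pi(m)\geq m+1$ for all $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\{0,1\}^d$ is not free, no free family projects onto it. Thus $\pi(m)\leq\sum_{i<d}\binom mi\leq(m+1)^d$. Also, some $\Gamma:[n]^2\to\{0,1\}^d$ has no blowup in $\calH$. The conditions for a $\Gamma$-blowup form an $n\times n\times dn$ array of zeros and ones. Extend this array arbitrarily to a pattern of size $dn+1$. By heredity, every member of $\calH$ omits it.

(2) Take a free family with exactly $m+1$ members. Select coordinates one at a time, each separating two members which agree on the coordinates selected so far. Each step increases the size of the projection, so after at most $m$ steps the projection has $m+1$ members. This projection is free.
\end{proof}

\subsection{Finding blowups}
Given $\Gamma:[n]^2\to\{0,1\}^m$ and vertices $a_1,\ldots,a_n,b_1,\ldots,b_n$ of $H\in\calH$, put
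\[ S_r=\{z\in V: f(a_i,b_j,z)=\Gamma(i,j)_r\text{ for all }i,j\in[n]\}. \]

\begin{observation}\label{ob:greedy}
If these $2n$ vertices are distinct and $|S_r|\geq(m+2)n$ for all $r\in[m]$, then $\calH$ contains a $\Gamma$-blowup.
\end{observation}

Indeed, we may greedily choose disjoint $n$-element sets $C_r\subseteq S_r$ avoiding the $a_i$ and $b_j$, and then apply heredity.

For $s\in V^m$, let $\rho_\Gamma(s)$ be the probability that random vertices $a_1,\ldots,a_n,b_1,\ldots,b_n$ satisfy $\tau_s(a_i,b_j)=\Gamma(i,j)$ for all $i,j$. The next lemma says that a coloring with no blowup in $\calH$ is rarely seen through a random sample.

\begin{lemma}\label{lem:rare}
If $\calH$ contains no $\Gamma$-blowup and $H\in\calH$, then
\[ \E_{s\in V^m}\rho_\Gamma(s)\leq\frac{2n^2+(m+2)n}{|V|}. \]
\end{lemma}

\begin{proof}
Choose the $a_i$ and $b_j$ before $s$. Two of them coincide with probability at most $2n^2/|V|$. If they are distinct, then $|S_r|<(m+2)n$ for some $r$ by Observation \ref{ob:greedy}, and the event in question requires $s_r\in S_r$.
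\end{proof}

The following lemma is needed only to identify the cases of Theorem \ref{thm:main}. Recall that $\VC_2(\calH)=\infty$ if, for every $d$, some $H\in\calH$ has vertices $a_i,b_j$ ($i,j\in[d]$) and $c_S$ ($S\subseteq[d]^2$) such that $f(a_i,b_j,c_S)=1$ exactly when $(i,j)\in S$.

\begin{lemma}\label{lem:vc}
$\VC_2(\calH)=\infty$ if and only if $\pi(m)=2^m$ for all $m$.
\end{lemma}

\begin{proof}
Suppose every $\{0,1\}^m$ is free. Index the coordinates by the sets $S\subseteq[d]^2$, and let $\Gamma(i,j)_S=1$ exactly when $(i,j)\in S$. A $\Gamma$-blowup contains the required vertices.

Conversely, let $\Gamma:[n]^2\to\{0,1\}^m$, and take vertices as in the definition with $d$ large. The $a_i$ and $b_j$ are necessarily distinct, and so are the $c_S$. Each $S_r$ contains at least $2^{d^2-n^2}$ of the vertices $c_S$, so Observation \ref{ob:greedy} applies.
\end{proof}

\section{Upper Bounds}\label{sec:ub}

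\begin{proof}[Proof of Theorem \ref{thm:sandwich}(1)]
By Lemma \ref{lem:shatter}, all members of $\calH$ omit a pattern of some size $k\geq2$. Put
\[ \delta=\e_1^2/100,\qquad M=\lfloor15k^7\delta^{-2k^3}\rfloor,\qquad \ell=\pi(M),\qquad \beta=\delta2^{-M}. \]
As $\e_1\leq1/2$, we have $M\leq\e_1^{-C}$ for some $C=C(k)\geq 1$. So it suffices to prove $L_{\calH}(\e_1,\e_2)\leq\ell$.

For each $m\leq M$ and each non-empty $\calF\subseteq\{0,1\}^m$ which is not free, fix a coloring $\Gamma_{\calF}:[n]^2\to\calF$ with no blowup in $\calH$. One $n$ serves for all these finitely many families, since extending such a coloring gives another one. Choose $0<\gamma\leq\delta$ so small that
\[ n^2\gamma\leq\beta^{n^2}/2,\qquad 2^M\gamma\leq\e_2(\ell),\qquad 12\cdot2^M\gamma\leq\e_1\beta^{12}/2. \]
Let $T$ be given by Lemma \ref{lem:sz} for $\gamma$ and $r=2^{M^2}$, and put $\rho=(\delta/T)^{2n}\beta^{n^2}/2$. Now let $H\in\calH$ be sufficiently large in terms of all these constants.

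\smallskip
\noindent\emph{Step 1: the sample.}
Take $m\leq M$ from Proposition \ref{prop:sample}, and choose $s\in V^m$ at random. By Markov's inequality, $\|f-g_s\|_2^2\leq2\delta$ with probability at least $1/2$. By Lemma \ref{lem:rare} and Markov's inequality, each event $\rho_{\Gamma_{\calF}}(s)\geq\rho$ has probability $O(1/|V|)$. We may therefore fix $s$ such that
\begin{equation}\label{eq:s}
\|f-g_s\|_2^2\leq2\delta,\qquad\text{and}\qquad\rho_{\Gamma_{\calF}}(s)<\rho\ \text{ for all non-free }\calF\subseteq\{0,1\}^m.
\end{equation}

\smallskip
\noindent\emph{Step 2: the popular colors form a free family.}
Apply Lemma \ref{lem:sz} to the coloring $\tau_s$ and the partition of $V$ given by $\sigma_s$. We obtain parts $V_1,\ldots,V_t$ with $t\leq T$. Call $V_i\times V_j$ \emph{good} if every color is $\gamma$-uniform on it and $|V_i|,|V_j|\geq\delta|V|/T$. For a good product, let $\calF_{ij}$ be the set of colors with density at least $\beta$ on it. This set is non-empty because $2^m\beta<1$.

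We claim that $\calF_{ij}$ is free. If not, let $\Gamma=\Gamma_{\calF_{ij}}$. By Lemma \ref{lem:count} for $K_{n,n}$, random vertices $a_1,\ldots,a_n\in V_i$ and $b_1,\ldots,b_n\in V_j$ are colored according to $\Gamma$ with probability at least $\beta^{n^2}-n^2\gamma\geq\beta^{n^2}/2$. Hence $\rho_\Gamma(s)\geq\rho$, contrary to \eqref{eq:s}. This proves the claim, and so $|\calF_{ij}|\leq\ell$.

\smallskip
\noindent\emph{Step 3: the decomposition.}
On a good product $V_i\times V_j$, form one class for each color in $\calF_{ij}$, and add all pairs of other colors to one of these classes. Make every other product a single class. After adding empty classes, we have a $(t,\ell)$-decomposition $\calP$. Each non-empty class in a good product has density at least $\beta$ and is $2^M\gamma$-uniform, so it has $\dev_2(\e_2(\ell))$.

Call a pair $(x,y)\in V_i\times V_j$ \emph{exceptional} if this product is not good or if $\tau_s(x,y)\notin\calF_{ij}$. The exceptional pairs have measure at most $\gamma+2\delta+2^M\beta\leq4\delta$. In particular, the classes with $\dev_2(\e_2(\ell))$ cover measure at least $1-\e_1$.

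Call $(x,y,z)$ exceptional if one of $(x,y)$, $(x,z)$, $(y,z)$ is. These triples have measure at most $12\delta$. All non-exceptional triples covered by a given triad have the same $s$-type. Hence there is a function $g':V^3\to[0,1]$ which is constant on each $K_3(G)$ and equals $g_s$ on all non-exceptional triples. Among functions constant on each $K_3(G)$, the closest to $f$ is $g_{\calP}$. Therefore
\[ \sum_G\frac{|K_3(G)|}{|V|^3}\,d_G(1-d_G)=\|f-g_{\calP}\|_2^2\leq\|f-g'\|_2^2\leq2\delta+12\delta. \]

Discard the triads with $d_G(1-d_G)>\e_1/4$, and those with a side in a product which is not good. Together they cover measure at most $56\delta/\e_1+12\delta\leq\e_1$. For any remaining triad $G$, the product $D$ of the densities of its sides is at least $\beta^3$, so Lemma \ref{lem:hom} gives
\[ \oct(G)\leq\tfrac12\e_1D^4+12\cdot2^M\gamma\leq\e_1D^4. \]
Thus $G$ has $\dev_{2,3}(\e_1,\e_2(\ell))$, and $\calP$ is $(\e_1,\e_2(\ell))$-regular.
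\end{proof}

\section{Lower Bounds}\label{sec:lb}

\begin{proof}[Proof of Theorem \ref{thm:sandwich}(2)]
Let $L=L_{\calH}(\e_1,\e_2)$, and let $T$ be as in its definition. Since $L\geq1$ and $1-600m^4\e_1^{1/8}$ decreases with $m$, it suffices to prove that $L\geq(1-600m^4\e_1^{1/8})|\calF|$ for every free $\calF\subseteq\{0,1\}^m$.

Let $n$ be large. There is a coloring $\Gamma:[n]^2\to\calF$ such that
\begin{equation}\label{eq:random}
|\Gamma^{-1}(v)\cap(I\times J)|\leq\frac{|I||J|}{|\calF|}+n^{7/4}\qquad\text{for all }v\in\calF\text{ and }I,J\subseteq[n].
\end{equation}
Indeed, for a uniformly random $\Gamma$, Hoeffding's inequality \cite{Hoeffding} shows that each of these $4^n|\calF|$ conditions fails with probability at most $\exp(-2n^{3/2})$.

Let $H\in\calH$ be a $\Gamma$-blowup, and regard $\Gamma$ as a coloring of $A\times B$. Note that $|V|=(m+2)n\leq3mn$. Let $\calP$ be an $(\e_1,\e_2(\ell))$-regular $(t,\ell)$-decomposition for $H$ with $t\leq T$ and $\ell\leq L$.

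\smallskip
\noindent\emph{Step 1: $\calP$ predicts $\Gamma$.}
Put $\beta=\e_1/\ell$, so that $\e_2(\ell)\leq(\beta/2)^{16}$. The classes of density less than $\beta$ cover measure at most $\e_1$ in $V^2$. Hence the triads satisfying the hypotheses of Lemma \ref{lem:disc}, with $\e=\e_1$ and $\eta=\e_2(\ell)$, cover measure at least $1-4\e_1$.

Let $G$ be such a triad, and fix $r\in[m]$. Let $w$ be the indicator of $C_r$. Let $u(x,y)$ be the sign of $\Gamma(x,y)_r-d_G$ for $(x,y)\in A\times B$, and $0$ otherwise. Then $h_Guw$ equals $|f-d_G|$ on $K_3(G)\cap(A\times B\times C_r)$ and vanishes elsewhere. By Lemma \ref{lem:disc}, its sum is at most $7\e_1^{1/8}|K_3(G)|$. Summing over all triads gives
\[ \sum_{A\times B\times C_r}|f-g_{\calP}|\leq(7\e_1^{1/8}+4\e_1)|V|^3\leq300m^3\e_1^{1/8}n^3. \]
So for each $r$ we can fix $c_r\in C_r$ with
\[ \sum_{(x,y)\in A\times B}|\Gamma(x,y)_r-g_{\calP}(x,y,c_r)|\leq300m^3\e_1^{1/8}n^2. \]
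Define $\Gamma':A\times B\to\{0,1\}^m$ by setting $\Gamma'(x,y)_r=1$ exactly when $g_{\calP}(x,y,c_r)\geq1/2$. A pair on which $\Gamma'$ and $\Gamma$ differ contributes at least $1/2$ to one of these $m$ sums. Thus they differ on at most $600m^4\e_1^{1/8}n^2$ pairs.

\smallskip
\noindent\emph{Step 2: the prediction uses few colors locally.}
Group the vertices $x\in A$ according to the part containing $x$ and the classes containing $(x,c_1),\ldots,(x,c_m)$. There are at most $TL^m$ groups. Group the vertices of $B$ in the same way.

Let $A'\subseteq A$ and $B'\subseteq B$ be groups. For $(x,y)\in A'\times B'$, the triad covering each $(x,y,c_r)$ is determined by the class of $(x,y)$. Hence $\Gamma'$ takes at most $L$ values on $A'\times B'$. By \eqref{eq:random}, it agrees with $\Gamma$ on at most $L(|A'||B'|/|\calF|+n^{7/4})$ pairs of $A'\times B'$. Summing over all pairs of groups and comparing with Step 1, we find
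\[ (1-600m^4\e_1^{1/8})n^2\leq\frac{L}{|\calF|}\,n^2+T^2L^{2m+1}n^{7/4}. \]
Divide by $n^2$ and let $n\to\infty$.
\end{proof}

\section{Putting it all together}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $L=L_{\calH}(\e_1,\e_2)$ and $m=\lfloor\e_1^{-1/40}\rfloor$. For small $\e_1$ we have $600m^4\e_1^{1/8}\leq600\e_1^{1/40}\leq1/2$, so Theorem \ref{thm:sandwich}(2) gives $L\geq\pi(m)/2$. There are three cases, which depend only on $\calH$. In each, we take $\e_1$ sufficiently small.

\smallskip
\noindent\emph{Case 1: $\pi(d)=2^d$ for all $d$.} Then $L\geq2^{m-1}\geq2^{\e_1^{-1/41}}$.

\smallskip
\noindent\emph{Case 2: $\pi$ is unbounded, but $\pi(d)<2^d$ for some $d$.} Let $C$ be the constant from Theorem \ref{thm:sandwich}(1). That theorem and Lemma \ref{lem:shatter} give
\[ \e_1^{-1/41}\leq\frac{m+1}{2}\leq L\leq(\e_1^{-C}+1)^d\leq\e_1^{-(C+1)d}. \]

\smallskip
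\noindent\emph{Case 3: $\pi$ is bounded.} Let $K=\pi(m_0)$ be its maximum. Theorem \ref{thm:sandwich}(1) applies and gives $L\leq K$. Theorem \ref{thm:sandwich}(2), applied with $m_0$, gives $L>K-1$ as soon as $600m_0^4\e_1^{1/8}<1/K$. Hence $L=K$.
\end{proof}

The proof also describes the three classes, as does that of \cite{T4}. By Lemma \ref{lem:vc}, the first case occurs exactly when $\VC_2(\calH)=\infty$. The third occurs exactly when free families have bounded size, and the constant is then the largest such size (or $1$, if there are no free families).

\end{document}
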